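\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\K{\mathbb K}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\g{\mathfrak g}\def\n{\mathfrak n}\def\fa{\mathfrak a}\def\dg{\dot{\mathfrak g}}
\def\cO{\mathcal O}\def\ox{\otimes}\def\la{\langle}\def\ra{\rangle}
\def\sQ{\mathsf Q}\def\sT{\mathsf T}\def\sN{\mathsf N}\def\tQ{\widetilde{\mathsf Q}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Q-operators and fusion relations for quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prefundamental representations are constructed, at generic $q$, for twisted
and untwisted quantum affine superalgebras with an arbitrary Dynkin diagram.
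Only $A(2m,2n)^{(4)}$ and the algebras built on $\mathfrak{psl}(n|n)$ are
left out. We prove the generalized Baxter relations and a Wronskian relation
at every node, together with fusion relations at every non-isotropic node.
No Drinfeld realization is assumed.
\end{abstract}
\maketitle

\section{Introduction}
Baxter's Q-operator reduces the spectral problem of an integrable model to a
few functional relations. Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}
obtained it for $U_q(\widehat{\mathfrak{sl}}_2)$ as a trace over an oscillator
representation of the Borel subalgebra. Hernandez and Jimbo \cite{HJ} built
such \emph{prefundamental} representations for all untwisted quantum affine
algebras. Frenkel and Hernandez proved the generalized Baxter relations
\cite{FH1} and the Wronskian relations \cite{FH2}, and Wang \cite{W} treated
the twisted algebras. A product formula for the characters was conjectured in
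\cite{MY} and proved by Negu\c t \cite{N1}; see also \cite{HN}.

Less is known for superalgebras. Ip and Zeitlin \cite{IZ}, completing
\cite{KZ}, constructed the Q-operators of $U_q(C^{(2)}(2))$ and derived their
Wronskian, Baxter and fusion relations. They compare this algebra with
$U_{-iq}(A_1^{(1)})$. Such a comparison with an ordinary quantum affine
algebra exists for three families without isotropic odd roots \cite{XZ}.
Untwisted type $A$ was settled by H.~Zhang \cite{Z1,Z2}, after \cite{BT}.
For orthosymplectic and twisted types, Tsuboi \cite{T} derived functional
relations by folding those of type $A$. Negu\c t and Tsymbaliuk \cite{NT}
recently found shuffle realizations of the untwisted orthosymplectic algebras
in the loop presentation and applied them to simple modules. The isomorphism
of that presentation with the Drinfeld--Jimbo one is still described as
conjectural in \cite{N2}.

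Here we extend the Q-operators and functional relations of \cite{IZ} to the
Drinfeld--Jimbo quantization of every affine Lie superalgebra with
symmetrizable Cartan matrix, apart from the two families named in the
abstract. This includes the orthosymplectic series, the twisted series, and
$D(2,1;\alpha)^{(1)}$, $F(4)^{(1)}$, $G(3)^{(1)}$, each with any Dynkin
diagram. We classify the simple objects of category $\cO$ and prove the
generalized Baxter relations (Theorem \ref{main}). We prove the Wronskian and
fusion relations (Theorem \ref{QQ}). For the usual diagrams we also compute
the prefundamental characters (Theorem \ref{char}).

The obstacle is the lack of a loop presentation. We extract the part of it
that we need from the coproduct and the bilinear form, by an argument uniform
in the type. The subalgebras used for this are modelled on the slope
factorizations of \cite{BKT,N1}, and the resulting relations are those found
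by Beck \cite{B} in the even untwisted case. The $q$-characters come from
\cite{FR,HJ}, and the highest weights in Theorem \ref{QQ} are modelled on
\cite{FH2,Z2}. The separation of zero and nonzero spectral parameters in its
proof is an idea of \cite{N1}.

We prove nothing for the two excluded families. For $A(2m,2n)^{(4)}$ the
imaginary root vectors fail to commute already at $q=1$, and for
$\mathfrak{psl}(n|n)$ the simple coroots are linearly dependent. The parameter
$q$ is generic throughout, and transfer matrices are formal series.

Section \ref{s2} constructs the loop generators. Section \ref{s3} contains the
prefundamental representations and the relations in the Grothendieck ring.
Section \ref{s4} passes to transfer matrices. Two calculations are deferred to
the Appendix.

\section{Quantum affine superalgebras and their loop generators}\label{s2}

\subsection{Root data}
Let $\dg$ be a simple Lie algebra, or a basic classical Lie superalgebra other
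than $\mathfrak{psl}(n|n)$. Let $\g=\dg^{(r)}$ be one of its symmetrizable
affinizations \cite{vdL}, other than $A(2m,2n)^{(4)}$. It is defined by an
automorphism $\sigma$ of order $r\le3$. Fix \emph{any} system of simple roots
$\gamma_0,\dots,\gamma_n$ of $\g$. Let $\n$ be the sum of the positive root
spaces and $\Gamma$ the root lattice, with parity $[\gamma]$. The imaginary
root $\delta$ is even and orthogonal to $\Gamma$. We call elements of $\Gamma$
\emph{degrees} and elements of $\bar\Gamma=\Gamma/\Z\delta$ \emph{weights}.

Fix any injective homomorphism $h:\bar\Gamma\to\mathbb R$, and split
$\n=\n_-\oplus\fa\oplus\n_+$ according to the sign of $h$. In all our types
the centralizer of a Cartan subalgebra of $\dg^\sigma$ is a Cartan subalgebra
of $\dg$. Hence $\fa$ is even and abelian, and $h$ selects a $\sigma$-stable
Borel subalgebra of $\dg$.

Let $I$ be the set of $\sigma$-orbits of its simple roots. Their weights
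$\alpha_i$ form a basis of $\bar\Gamma$. Put $\bar\Gamma_+=\sum\N\alpha_i$,
$d_i=r/|i|$ and $d_{ij}=\max(d_i,d_j)$. The edges of the diagram of $\dg$
between two orbits $i\ne j$ form at most one $\sigma$-orbit. There is an edge
exactly when $(\alpha_i,\alpha_j)\ne0$, and then we write $i\sim j$. For $r>1$
this graph on $I$ is a tree, so we can choose representatives of the orbits
that are adjacent whenever the orbits are. The loop realization of $\g$ gives
two facts.

\begin{itemize}
\item[(L1)] The roots of $\n$ of weight $\pm\alpha_i$ are
$\beta_i+kd_i\delta$ ($k\ge0$) and $-\beta_i+kd_i\delta$ ($k\ge1$), for some
root $\beta_i$. They have multiplicity one. Normalize root vectors
$E^\pm_{i,k}$ by their components along the representative of $i$. An element
of $\fa_{m\delta}$ sends $E^\pm_{i,k}$ to $\pm c_iE^\pm_{i,k+m/d_i}$ if
$d_i\mid m$, and to zero otherwise. The scalars $c_i$ with $d_i\mid m$ are
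coordinates on $\fa_{m\delta}$. The brackets $[E^+_{i,k},E^-_{i,1}]$ form a
basis of $\fa$.
\item[(L2)] For each $m$, the $E^\pm_{i,k}$ with $k\ge m$ generate a
subalgebra of finite codimension in $\n_\pm$.
\end{itemize}
For (L2), use induction on the height of a root of $\dg$, splitting a large
power of the loop variable into two large powers.

Let $R=\C[[\hbar]]$ and $q=e^\hbar$, and let $\K$ be an algebraic closure of
$\C((\hbar))$. If the form on $\Gamma$ is integral, a field isomorphism
$\K\simeq\C$ transfers our results to any transcendental $q\in\C$. Put
\[
\chi(\gamma,\gamma')=(-1)^{[\gamma][\gamma']}q^{(\gamma,\gamma')},\quad
\chi_{ij}=\chi(\alpha_i,\alpha_j),\quad \chi_i=\chi_{ii},\quad
q_{ij}=q^{(\alpha_i,\alpha_j)}.
\]
The possible orbits are listed below. For those of type 1 or 2 we fix
$u_i\in\K$, and for $j\sim i$ a positive integer $m_{ij}$. Here $a_{ij}$ is
the Cartan integer of the representatives in $\dg$.
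\[
\begin{array}{l|c|c|c}
\text{orbit }i&\text{type}&u_i&m_{ij}\\\hline
\text{mutually orthogonal isotropic roots}&0&&\\
\text{mutually orthogonal even roots}&1&u_i^{d_i}=\chi_i&-a_{ij}\\
\text{two adjacent isotropic roots}&1&u_i=\chi_i&2/d_{ij}\\
\text{two adjacent even roots}&2&u_i=\chi_i^2&1\\
\text{one odd non-isotropic root}&2&u_i=\chi_i^2&-a_{ij}/2
\end{array}
\]
In type 0 we have $\chi_i=-1$. Otherwise $\chi_i$ is not a root of unity. If
type 2 occurs, then all $d_j=1$. Since $\alpha_i$ is the average of the roots
in its orbit, each of the last four lines gives
\begin{equation}\label{mij}
q_{ij}^2=u_i^{-m_{ij}d_{ij}}\qquad(j\sim i).
\end{equation}

\subsection{Triangular decomposition}
We define $H=U_q(\n)$ as in \cite[Ch.~1]{L}. Take the free $\K$-algebra on
$e_0,\dots,e_n$, with $e_k$ of degree $\gamma_k$. Multiply in its tensor square
by $(x\ox y)(x'\ox y')=\chi(\deg y,\deg x')\,xx'\ox yy'$, and put
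$\Delta e_k=e_k\ox1+1\ox e_k$. There is a symmetric form with
$\la e_k,e_l\ra=\delta_{kl}$ and $\la xy,z\ra=\la x\ox y,\Delta z\ra$. The
algebra $H$ is the quotient by its radical. Adjoining the Cartan generators
gives the Drinfeld--Jimbo Borel subalgebra.

Let $H_R$ be the $R$-subalgebra generated by the $e_k$. The one result on
quantum superalgebras that we quote is Yamane's theorem \cite{Y} that this
quantization is a flat deformation:
\begin{equation}\label{flat}
H_R/\hbar H_R\simeq U(\n)\quad\text{as graded Hopf superalgebras}.
\end{equation}
A graded subspace defined over $\C((\hbar))$ \emph{reduces to} the image in
$U(\n)$ of its intersection with $H_R$. Reduction preserves graded dimensions.

For a linear function $h':\Gamma\to\mathbb R$, let $H(h')$ be the set of $x$
such that all right tensor factors of $\Delta x$ have degrees with $h'\ge0$.
It is a subalgebra, and $\Delta H(h')\subset H\ox H(h')$. Its orthogonal
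complement is the left ideal $J$ generated by the $H_\gamma$ with
$h'(\gamma)<0$.

\begin{Lem}\label{slope}
$H(h')$ reduces to $U(\n_{h'\ge0})$, and $H=H(h')\oplus J$. In particular the
form is nondegenerate on $H(h')$.
\end{Lem}
\begin{proof}
Lift a homogeneous basis of $\n$ to $H_R$. By \eqref{flat}, $H$ has a PBW
basis of products $mm'$, where $m$ and $m'$ are ordered monomials in the lifts
with $h'\ge0$ and $h'<0$ respectively. We claim that $J$ is the span $J'$ of
those with $m'\ne1$.

Consider a product $xy$ of fixed total degree with $h'(y)<0$. Expanding $y$, we
may assume that it is a monomial $m'\ne1$, and this does not increase $h'(y)$.
Now expand $x$ in monomials $m_1m_1'$. The terms with $m_1'=1$ lie in $J'$. The
others have the form $m_1(m_1'y)$ with $h'(m_1'y)<h'(y)$. Only finitely many
values of $h'$ occur, so the claim follows by induction.

Thus $H(h')$ has the graded dimension of $U(\n_{h'\ge0})$. Its reduction
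consists of elements whose right factors have $h'\ge0$, and by the PBW theorem
these lie in $U(\n_{h'\ge0})$. So the two coincide. Choosing the lifts with
$h'\ge0$ inside $H(h')$ gives the direct sum.
\end{proof}

Put $H^\ge=H(h)$. Let $H^+$ consist of the elements whose right factors of
nonzero degree have $h>0$. In any bounded range of degrees it is $H(h')$ for a
small perturbation $h'$ of $h$. Define $H^\le$ and $H^-$ in the same way, using
left factors and the conditions $h\le0$ and $h<0$. The mirror image of Lemma
\ref{slope} applies to them. Let $H^0$ be the weight zero part of $H^\ge$,
which is also that of $H^\le$.

The algebras $H^\pm$ and $H^0$ reduce to $U(\n_\pm)$ and $U(\fa)$. By
Nakayama's lemma, multiplication gives isomorphisms
\[
H^-\ox H^0\ox H^+\simeq H,\qquad H^+\ox H^0\simeq H^\ge\simeq H^0\ox H^+ .
\]
We write $H^\pm_+$ and $H^0_+$ for the augmentation ideals. The proof of the
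lemma also gives $(H^\le)^\perp=H^+_+H$.

We have $\Delta H^0\subset H^\le\ox H^\ge$. The component $\Delta_0$ of weight
$(0,0)$ makes $H^0$ an ordinary connected graded Hopf algebra, because
$\chi(\delta,\cdot)=1$. The form makes it self-dual. Below, \emph{primitive}
refers to $\Delta_0$.

\subsection{Loop generators}
Let $X_i^\pm$ be the part of $H^\pm$ of weight $\pm\alpha_i$. By (L1) it has
dimension at most one in each degree.

\begin{Thm}\label{loop}
There are bases $x^+_{i,k}$ $(k\ge0)$ of $X_i^+$ and $x^-_{i,k}$ $(k\ge1)$ of
$X_i^-$, and elements $\phi_{i,k},p_{i,k}\in H^0$ $(k\ge1)$ of degree
$kd_i\delta$, with the following properties. Put
$\phi_i(z)=1+\sum_k\phi_{i,k}z^{kd_i}$, and define linear maps by
$x_i^\pm(w^{kd_i})=x^\pm_{i,k}$.
\begin{itemize}
\item[(a)] $H^0$ is the polynomial algebra on the $\phi_{i,k}$, and also on
the $p_{i,k}$. The $p_{i,k}$ are primitive, and
$\Delta_0\phi_i(z)=\phi_i(z)\ox\phi_i(z)$.
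\item[(b)] $[p_{j,m},H^\pm]\subset H^\pm$ and
$[p_{j,m},x^\pm_{i,k}]=\pm\delta_{ij}x^\pm_{i,k+m}$.
\item[(c)] $x^+_{i,k}x^-_{j,l}-\chi_{ij}x^-_{j,l}x^+_{i,k}
=\delta_{ij}\phi_{i,k+l}$.
\item[(d)] $\phi_j(z)x_i^\pm(f)\phi_j(z)^{-1}=x_i^\pm(g_{ji}(zw)^{\pm1}f)$,
where for $j\ne i$
\[
g_{ji}(x)=\frac{1-q_{ij}^{-1}x^{d_{ij}}}{1-q_{ij}x^{d_{ij}}},
\]
and in types $0$, $1$, $2$ respectively
\[
g_{ii}(x)=1,\qquad \frac{1-\chi_i^{-1}x^{d_i}}{1-\chi_ix^{d_i}},\qquad
\frac{(1-\chi_i^{-2}x)(1+\chi_ix)}{(1-\chi_i^2x)(1+\chi_i^{-1}x)}.
\]
\end{itemize}
\end{Thm}

\begin{proof}
\emph{Step 1: coproducts.} For $x\in X_i^+$ and $y\in X_i^-$ we have
\begin{equation}\label{cop}
\Delta x\in x\ox1+H^\le\ox H^+_+,\qquad
\Delta y\in1\ox y+H^-_+\ox H^\ge.
\end{equation}
Indeed, right factors of $x$ of nonzero degree lie in $H^+_+$, so their weights
lie in $\bar\Gamma_+\setminus0$. Since $\alpha_i$ is not a sum of two such
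weights, $\la x,x'x''x'''\ra=0$ whenever $x'\in H^+_+$ and $x'''$ has nonzero
degree. So the corresponding left factors are orthogonal to $H^+_+H$, that is,
they lie in $H^\le$. The second formula is the mirror image.

Let $\rho(x)\in H^0\ox X_i^+$ be the component of $\Delta x$ of weight
$(0,\alpha_i)$. By \eqref{cop}, $x$ has no right factor of weight $\alpha_j$
for $j\ne i$.

\emph{Step 2: commutators with primitive elements.} The part of $\Delta$ with
right factor of weight zero is a homomorphism $H^\ge\to H^\ge\ox H^0$, and
$H^+$ consists of the $x$ that it sends to $x\ox1$. Hence $[a,H^+]\subset H^+$
for primitive $a$, and likewise $[a,H^-]\subset H^-$. By coassociativity, the
component $\sum a^-\ox a^+$ of $\Delta a$ of weight $(-\alpha_j,\alpha_j)$ lies
in $X_j^-\ox X_j^+$.

For $x\in X_i^+$ and $y\in X_j^-$ write $\{x,y\}=xy-\chi_{ij}yx$. The terms of
$\Delta[a,x]=[\Delta a,\Delta x]$ with right factor of weight $\alpha_j$ give
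\begin{equation}\label{key}
\delta_{ij}\,\rho([a,x])=\delta_{ij}\,[a\ox1+1\ox a,\rho(x)]
-\sum\{x,a^-\}\ox a^+ .
\end{equation}
Let $a'$ be another homogeneous primitive element. The transpose of $\ad a'$
on $X_i^+$ is $D_{a'}=(\la a',\cdot\ra\ox1)\rho$, since
$\la xa',X_i^+\ra=0$. Apply $\la a',\cdot\ra\ox1$ to \eqref{key} with $j=i$.
This functional kills commutators in $H^0$. It also kills $\{x,a^-\}$ when $x$
has large degree. Therefore
\begin{equation}\label{comm}
\ad a\text{ and }D_{a'}\text{ commute on }X_i^+\text{ in large degrees.}
\end{equation}

\emph{Step 3: $H^0$ is commutative.} Suppose that all commutators of degree
less than $N\delta$ vanish. By self-duality $H^0$ is cocommutative in those
degrees. By the Milnor--Moore theorem it agrees there with the symmetric
algebra on its primitive elements. Counting dimensions, these reduce onto
$\fa$ in those degrees. It suffices to show that $c=[a_1,a_2]$ vanishes for
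primitive $a_1,a_2$ of degrees $m_1\delta,m_2\delta$ with $m_1+m_2=N$.

Fix $i$. If $d_i$ does not divide both $m_1$ and $m_2$, then one of
$\ad a_1,\ad a_2$ is zero on $X_i^+$, and so is $\ad c$. Otherwise $d_i<N$. By
(L1) there is then a primitive $a'$ of degree $d_i\delta$ such that $\ad a'$
maps each graded line of $X_i^+$ onto the next. In a suitable basis $D_{a'}$
is the backward shift. By \eqref{comm}, both $\ad a_1$ and $\ad a_2$ are
constant multiples of forward shifts in large degrees, so they commute there.

Thus $c$ is primitive and centralizes every $X_i^+$ in large degrees. If
$c\ne0$, a multiple of $c$ reduces to a nonzero element of $\fa$ with the same
property, contrary to (L1). So $H^0$ is a polynomial algebra on primitive
elements, and these reduce onto $\fa$.

\emph{Step 4: the generators.} Choose a primitive $\pi_i\in H_R$ of degree
$d_i\delta$ whose reduction has $c_i=1$. Let $x^+_{i,0}$ be a lift of
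$E^+_{i,0}$, and put $x^+_{i,k+1}=[\pi_i,x^+_{i,k}]$. For degree reasons, the
component of $\Delta\pi_i$ of weight $(-\alpha_i,\alpha_i)$ is
$-x^-_{i,1}\ox x^+_{i,0}$ for some $x^-_{i,1}\in X_i^-$. Put
$x^-_{i,l+1}=-[\pi_i,x^-_{i,l}]$.

Since $H^0$ is commutative, \eqref{key} with $a=\pi_i$ and $j=i$ gives, by
induction on $k$,
\begin{equation}\label{rho}
\rho(x^+_{i,k})=\sum_{l=0}^k\phi_{i,k-l}\ox x^+_{i,l},\qquad
\phi_{i,0}=1,\quad\phi_{i,k+1}:=\{x^+_{i,k},x^-_{i,1}\}\in H^0.
\end{equation}
We have $\la\pi_i,\phi_{i,1}\ra\la x^+_{i,0},x^+_{i,0}\ra
=\la x^+_{i,1},x^+_{i,1}\ra\ne0$, so $x^-_{i,1}\ne0$. Hence the $x^-_{i,l}$ are
nonzero multiples of lifts of the $E^-_{i,l}$. By (L1), suitable multiples of
the $\phi_{i,k}$ reduce to a basis of $\fa$, so they generate $H^0$ freely.
Coassociativity and \eqref{rho} show that $\phi_i(z)$ is group-like.

For $j\ne i$, \eqref{key} with $a=\pi_j$ gives $\{x^+_{i,k},x^-_{j,1}\}=0$.
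Applying $\ad\pi_j$ repeatedly to this and to \eqref{rho} proves (c).

Any primitive $a$ commutes with $\pi_i$, so $\ad a$ acts on each of $X_i^\pm$
as a scalar times a shift. Applying $\ad a$ to (c) shows that the two scalars
are opposite. By (L1) these scalars are coordinates on the primitive elements
of each degree. This defines the $p_{j,m}$ and proves (a) and (b).

The coefficients of $\log\phi_j(z)$ are primitive, so (d) holds for some series
$g_{ji}\in1+x^{d_{ij}}\K[[x^{d_{ij}}]]$. They are computed in Appendix
\ref{A1}, after a rescaling of the generators.
\end{proof}

\section{Prefundamental representations and the Grothendieck ring}\label{s3}

\subsection{Prefundamental representations and Baxter relations}
Let $\cO$ be the category of $\bar\Gamma$-graded $H$-modules with
finite-dimensional weight spaces whose weights lie in finitely many cones
$\lambda-\bar\Gamma_+$. These are modules over the Borel subalgebra, with
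parity determined by the weight. The tensor product is the usual one:
\[
e_k(v\ox v')=e_kv\ox v'+\chi(\gamma_k,\lambda)\,v\ox e_kv'
\qquad(v\text{ of weight }\lambda).
\]
As in \cite{FH1}, the Grothendieck ring $K_0(\cO)$ consists of the sums
$\sum n_L[L]$ over simple objects with $\bigoplus L^{\oplus|n_L|}\in\cO$. Let
$e^\lambda$ be the class of the one-dimensional module of weight $\lambda$.
Ordinary characters $\ch M$ are thereby elements of $K_0(\cO)$.

An \emph{$\ell$-weight} is a character $\Psi$ of $H^0$. By Theorem
\ref{loop}(a) it is the same as a tuple of series
$\Psi_i=\Psi(\phi_i(z))\in1+z^{d_i}\K[[z^{d_i}]]$. Such tuples are multiplied
componentwise. For $b\in\K^\times$ define
\[
(\Psi_{i,b})_j=1-\delta_{ij}(bz)^{d_i},\qquad (A_{i,b})_j=g_{ji}(bz).
\]
The tuples of rational functions are exactly the Laurent monomials in the
$\Psi_{i,b}$.

Let $L(\Psi)$ be the simple quotient of $H\ox_{H^\ge}\K v$, where $v$ has
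weight $0$, is killed by $H^+_+$, and has $\ell$-weight $\Psi$. By the
triangular decomposition, $L(\Psi)=H^-v$, and for $\beta\ne0$
\begin{equation}\label{zero}
v'\in L(\Psi)_{-\beta}\ \text{ and }\ H^+_\beta v'=0
\quad\Longrightarrow\quad v'=0.
\end{equation}
The \emph{prefundamental representations} are $L_{i,b}=L(\Psi_{i,b})$.

For $M\in\cO$ put $\ch_qM=\sum\dim(M_{\lambda,\Psi})\,e^\lambda\Psi$, where
$M_{\lambda,\Psi}$ is the generalized eigenspace of $H^0$ in $M_\lambda$. Let
$\mathcal E$ be the ring of integer sums $\sum n_{\lambda,\Psi}e^\lambda\Psi$
with $\Psi$ rational, $\lambda$ in finitely many cones, and finitely many terms
for each $\lambda$.

\begin{Thm}\label{main}
\begin{itemize}
\item[(i)] $L(\Psi)\in\cO$ if and only if $\Psi$ is rational. Up to a shift of
weights, these are all the simple objects of $\cO$.
\item[(ii)] The map $\ch_q:K_0(\cO)\to\mathcal E$ is a ring isomorphism. In
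particular $K_0(\cO)$ is commutative.
\item[(iii)] If $\Psi$ is polynomial, then
$\ch_qL(\Psi)=\Psi\cdot\ch L(\Psi)$.
\item[(iv)] (Generalized Baxter relations.) Put
$\sQ_i(b)=[L_{i,b}]/\ch L_{i,b}$. For every $M\in\cO$, the class $[M]$ is
obtained from $\ch_qM$ by substituting $\sQ_i(b)$ for $\Psi_{i,b}$. If $M$ is
finite-dimensional, $[M]$ is therefore a Laurent polynomial in the $\sQ_i(b)$.
\end{itemize}
\end{Thm}

We need a lemma. Let $S^-_m$ be the subalgebra generated by the $x^-_{j,l}$
with $l\ge m$, and $S^+$ the subalgebra generated by all $x^+_{j,k}$. Let $H^0$
act on $H^+$ by extending $a\mapsto\ad a$ from the primitive elements. We write
$\beta'<\beta$ if $\beta-\beta'\in\bar\Gamma_+\setminus0$.

\begin{Lem}\label{filt}
There is a graded subspace $Y\subset H^-$, with finite-dimensional weight
spaces, such that $H^-=YS_m^-$. The $H^0$-module
$L(\Psi)_{-\beta}/(S_m^-v)_{-\beta}$ has a finite filtration whose factors are
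quotients of modules $(S^-_mv)_{-\beta'}$ with $\beta'<\beta$. The same holds
for $H^+_\beta/S^+_\beta$ and the modules $S^+_{\beta'}$.
\end{Lem}
\begin{proof}
Let $Y$ be a graded complement to the left ideal
$\sum_{j,\,l\ge m}H^-x^-_{j,l}$. Induction on the degree gives $H^-=YS^-_m$.
The graded dimension of $Y$ is at most that of the corresponding quotient of
$U(\n_-)$, whose weight spaces are finite-dimensional by (L2).

Take a homogeneous basis $y_1=1,y_2,\dots$ of the sum of the $Y_{-\beta''}$
with $\beta''\le\beta$. Order it by increasing height of $\beta''$, and for
equal weights by decreasing degree. For primitive $a$, write
$[a,y_t]=\sum y_{t'}s_{t'}$ with $s_{t'}\in S^-_m$ homogeneous. If $s_{t'}$ is
a scalar, $y_{t'}$ has the same weight as $y_t$ and larger degree. Otherwise
its weight has smaller height. In both cases $t'<t$. So the weight $-\beta$
parts of $\sum_{t'\le t}y_{t'}S^-_mv$ form the required filtration. The
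argument for $H^+$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M\in\cO$. The maps $x^+_{i,k}$ between two fixed weight spaces are the
iterates of $\ad p_{i,1}$ on a finite-dimensional space, so they satisfy a
linear recurrence in $k$. By Theorem \ref{loop}(c), so do the $\phi_{i,k}$ on
each weight space. Hence all $\ell$-weights of $M$ are rational. If $M$ is
simple, an $H^0$-eigenvector of maximal weight identifies it with a shift of
some $L(\Psi)$.

Conversely, let $\Psi$ be rational. The coefficients of $\Psi_j$ eventually
satisfy a linear recurrence. By Theorem \ref{loop}(c) and \eqref{zero}, the
vectors $x^-_{j,l}v$ eventually satisfy the same one. So for $m$ large and
$l\ge m$, the vector $x^-_{j,l}v$ is a combination of the $x^-_{j,l'}v$ with
$l'<l$. Induction on the degree gives $L(\Psi)=Yv$, which proves (i).

If $\Psi$ is polynomial, the same argument gives $S^-_mv=\K v$ for $m$ large.
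Then (iii) follows from Lemma \ref{filt}.

For $a\in H^0$, all terms of $\Delta a-\Delta_0a$ raise the weight of the
second tensor factor. Thus $\Delta a$ is block triangular on a tensor product,
with diagonal part $\Delta_0a$. By Theorem \ref{loop}(a), $\ch_q$ is
multiplicative. It is bijective because $\ch_qL(\Psi)$ equals $\Psi$ plus terms
of lower weight. This proves (ii). Finally $\ch_q\sQ_i(b)=\Psi_{i,b}$ by (iii),
which gives (iv).
\end{proof}

The normalizing factor in (iv) can be computed. For a $\sigma$-orbit $\beta$ of
positive roots of $\dg$, put $d_\beta=r/|\beta|$, and denote its weight by
$\beta$ too. Let $\mu$ be the linear function on $\bar\Gamma$ with
$\mu(\alpha_j)=\delta_{ij}d_i$.

\begin{Thm}\label{char}
Suppose that $\n_+$ is generated by the $E^+_{j,k}$. Then
\[
\ch L_{i,b}=\prod_{\beta\text{ odd}}(1+e^{-\beta})^{\mu(\beta)/d_\beta}
\prod_{\beta\text{ even}}(1-e^{-\beta})^{-\mu(\beta)/d_\beta}.
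\]
Without this hypothesis, the right side is a coefficientwise lower bound.
\end{Thm}
The hypothesis holds, for example, when $r\le2$ and the $\beta_j$ are simple
roots of $\g$, as for the usual extended diagrams. The proof is in Appendix
\ref{A2}. Nothing else in the paper depends on it.

\subsection{Wronskian and fusion relations}
For rational $\Psi$, let $Z(\Psi)$ be the ordinary character of the
generalized $\Psi$-eigenspace in $L(\Psi)$. It has constant term $1$. Define
the normalized class
\[
[\Psi]=[L(\Psi)]/Z(\Psi).
\]
For polynomial $\Psi$ it is a product of the $\sQ_j(b)$, by Theorem \ref{main}.

Fix $i\in I$ and put $\tau=e^{-\alpha_i}$. If $i$ has type 1 or 2, put
$b_k=u_i^{-k}b$ and define a polynomial $\ell$-weight $N_b$ by
\[
(N_b)_j=\prod_{t=0}^{m_{ij}-1}\bigl(1-q_{ij}^{-1}(b_tz)^{d_{ij}}\bigr)
\ \ (j\sim i),\qquad (N_b)_i=1+\chi_ibz\ \ \text{in type 2}.
\]
All other components are $1$. For $s\ge0$ put
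\[
\sN_i(b)=[N_b],\qquad\tQ_i(b)=[N_b/\Psi_{i,b}],\qquad
\sT_{i,s}(b)=[N_b\Psi_{i,b_s}/\Psi_{i,b}].
\]
If $i$ has type 0, let $(N^\pm_b)_j=1-q_{ij}^{\pm1}(bz)^{d_{ij}}$ for
$j\sim i$, with all other components $1$. Put $\sN_i^\pm(b)=[N_b^\pm]$ and
$\tQ_i(b)=[N^-_b/\Psi_{i,b}]$.

\begin{Thm}\label{QQ}
For $i$ of type $0$ we have
\begin{equation}\label{ferm}
\tQ_i(b)\sQ_i(b)=\sN_i^-(b)+\tau\,\sN_i^+(b).
\end{equation}
For $i$ of type $1$ or $2$ we have, omitting the index $i$,
\begin{gather}
\tQ(b)\sQ(b)-\tau\,\tQ(b_1)\sQ(b_{-1})=\sN(b),\label{wr}\\
\sT_s(b)=\tQ(b)\sQ(b_s)-\tau^{s+1}\tQ(b_{s+1})\sQ(b_{-1}),\label{Ts}\\
\sT_1(b)\sQ(b)=\sN(b)\sQ(b_1)+\tau\,\sN(b_1)\sQ(b_{-1}),\label{TQ}\\
\sT_s(b)\sT_s(b_1)=\sT_{s+1}(b)\sT_{s-1}(b_1)+\tau^s\sN(b)\sN(b_{s+1})
\quad(s\ge1).\label{fus}
\end{gather}
\end{Thm}

\begin{proof}
In types 1 and 2, Theorem \ref{loop}(d) and \eqref{mij} give
\[
A_{i,b}^{-1}=\frac{\Psi_{i,b_{-1}}}{\Psi_{i,b_1}}\,\frac{N_{b_1}}{N_b}.
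\]
For $0\le k\le s\le\infty$ put
\[
\Psi^{(k)}=\frac{\Psi_{i,b_{-1}}\Psi_{i,b_s}N_{b_k}}
{\Psi_{i,b_{k-1}}\Psi_{i,b_k}},
\]
where $\Psi_{i,b_s}$ is omitted if $s=\infty$. In type 0 put $s=1$, $b_0=b$,
$\Psi^{(0)}=N_b^-/\Psi_{i,b}$ and $\Psi^{(1)}=N_b^+/\Psi_{i,b}$. In all cases
$\Psi^{(k+1)}=\Psi^{(k)}A_{i,b_k}^{-1}$. We will prove, with $\Psi=\Psi^{(0)}$
and $L=L(\Psi)$, that
\begin{equation}\label{string}
\ch_qL=Z(\Psi)\sum_{k=0}^s\tau^k\Psi^{(k)}.
\end{equation}
By Theorem \ref{main}(ii) this gives \eqref{ferm} and \eqref{TQ} at once, and
\eqref{Ts} by telescoping. Relation \eqref{wr} is the case $s=0$ of \eqref{Ts}.
Relation \eqref{fus} is the Pl\"ucker relation for the vectors
$(\tau^k\tQ(b_k),\sQ(b_{k-1}))$ with $k=0,1,s+1,s+2$.

Put $\theta_k=b_k^{d_i}$. The components $\Psi^{(k)}_j$ with $j\ne i$ are
polynomials. The component $\Psi^{(k)}_i$ has only simple poles, at
$z^{d_i}=\theta_k^{-1}$ if $k<s$ and at $z^{d_i}=\theta_{k-1}^{-1}$ if $k>0$.
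In each type $g_{ii}(1)=-\chi_i^{-1}$. Comparing residues, we get for large $n$
\begin{equation}\label{res}
\Psi^{(k)}(\phi_{i,n})=c_k\theta_k^n-\chi_ic_{k-1}\theta_{k-1}^n,
\end{equation}
where $c_k\ne0$ for $0\le k<s$ and $c_{-1}=c_s=0$.

\emph{Step 1. Fix $\beta=\sum n_j\alpha_j\ne0$. For $m$ large, a vector of
$V=(S_m^-v)_{-\beta}$ that is killed by all $x^+_{j,k}$ is zero.}

Let primitive elements $a$ act on $H^+$ by $\ad a$, on $H^-$ by $-\ad a$, and
on $L$ by $\Psi(a)-a$. Extend these to actions of $H^0$, denoted by a dot. For
$c\in H^0$, $y\in H^-$, $x\in H^+_\beta$ and $v'\in L_{-\beta}$ we have
\[
c\cdot(yv)=(c\cdot y)v,\qquad (c\cdot x)v'=x(c\cdot v'),
\]
as one checks on primitive elements. On a product of generators
$x^\pm_j(f(w))$, the element $p_{j,k}$ acts as the $k$-th power sum of the
variables $w^{d_j}$ attached to the factors with index $j$. Let
$\varepsilon\in H^0$ correspond to the product over $j$ of the $n_j$-th
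elementary symmetric functions. It raises every mode by one in a product of
weight $\pm\beta$, and it kills $S^+_{\beta'}$ for $\beta'<\beta$.

Consequently $V=\varepsilon^{m-1}\cdot(S_1^-v)_{-\beta}$. This space is
finite-dimensional, so $\varepsilon$ is invertible on it for $m$ large. By
Lemma \ref{filt}, $\varepsilon^N\cdot H^+_\beta\subset S^+_\beta$ for some $N$.
The subspace $V_0\subset V$ killed by $S^+_\beta$ is stable under $H^0$, so
$V_0=\varepsilon^N\cdot V_0$. Hence
$H^+_\beta V_0=(\varepsilon^N\cdot H^+_\beta)V_0=0$, and $V_0=0$ by
\eqref{zero}.

\emph{Step 2. Every $\ell$-weight of $L$ is some $\Psi^{(k)}$.}

Bound the heights of the weights considered, and take $m$ large. We construct
vectors $v_0=v,v_1,\dots$ in $S^-_mv$, with $v_k$ of $\ell$-weight $\Psi^{(k)}$
and $v_{s+1}=0$, such that
\begin{equation}\label{vk}
x^-_{j,l}v_k=\delta_{ij}\theta_k^lv_{k+1}\ \ (l\ge m),\qquad
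x^+_{j,n}v_{k+1}=\delta_{ij}c_k\theta_k^nv_k\ \ (n\ge0).
\end{equation}
Suppose that $v_0,\dots,v_k$ have been constructed. By Theorem \ref{loop}(c),
\eqref{res}, and \eqref{vk} for $k-1$, we have for $l\ge m$
\[
x^+_{j',n}x^-_{j,l}v_k=\delta_{ij}\delta_{ij'}
\bigl(\Psi^{(k)}(\phi_{i,n+l})+\chi_ic_{k-1}\theta_{k-1}^{n+l}\bigr)v_k
=\delta_{ij}\delta_{ij'}c_k\theta_k^{n+l}v_k.
\]
If $k=s$, Step 1 shows that all these $x^-_{j,l}v_k$ vanish. If $k<s$, put
$v_{k+1}=\theta_k^{-m}x^-_{i,m}v_k$. Step 1 then gives \eqref{vk}, and Theorem
\ref{loop}(d) gives the $\ell$-weight of $v_{k+1}$. So the $v_k$ span $S_m^-v$
in the given range of weights. Lemma \ref{filt} completes the step.

\emph{Step 3: multiplicities.} Write $L=\bigoplus_kL^{(k)}$ for the generalized
eigenspaces. By Theorem \ref{loop}(b) and \eqref{vk},
\[
\Psi^{(k)}(p_{i,n})=\Psi(p_{i,n})-\sum_{t<k}\theta_t^n .
\]
Consider the span of the components
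$L^{(k)}_\lambda\to L^{(k')}_{\lambda-\alpha_i}$ of the operators $x^-_{i,l}$.
On it, $-\ad p_{i,n}$ is the $n$-th power of the shift $l\mapsto l+1$. If the
span is nonzero, an eigenvalue $\theta$ of the shift therefore satisfies
\[
\theta^n=\sum_{t<k'}\theta_t^n-\sum_{t<k}\theta_t^n\qquad\text{for all }n\ge1.
\]
The $\theta_t$ are distinct and nonzero. So either $k'=k$ and $\theta=0$, or
$k'=k+1$ and $\theta=\theta_k$. The same holds for the $x^+_{i,l}$, with the
arrows reversed.

Fix $k<s$ and $\lambda$. Choose $f\in\K[w^{d_i}]$ with $f(b_k)=1$ that is
divisible by high powers of $w$ and of $w^{d_i}-\theta_t$, for those $t=k\pm1$
with $0\le t<s$. Then $F=x^-_i(f)$ maps $L^{(k)}_\lambda$ to
$L^{(k+1)}_{\lambda-\alpha_i}$ and kills the latter space. Likewise
$E=x^+_i(f)$ maps $L^{(k+1)}_{\lambda-\alpha_i}$ to $L^{(k)}_\lambda$ and kills
the latter space.

By Theorem \ref{loop}(c), $EF-\chi_iFE$ lies in $H^0$. By \eqref{res}, its only
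eigenvalue is $c_k$ on $L^{(k)}_\lambda$ and $-\chi_ic_k$ on
$L^{(k+1)}_{\lambda-\alpha_i}$. So $EF$ is invertible on the first space and
$FE$ on the second. The two spaces have equal dimension, which proves
\eqref{string}.
\end{proof}

\section{Transfer matrices}\label{s4}
For $M\in\cO$ define a formal series $\mathbf T_M$, with components in the
spaces $H_{k\delta}$, by
\[
\la\mathbf T_M,x\ra=\sum_\lambda e^\lambda\operatorname{tr}_{M_\lambda}(x)
\qquad(x\in H_{k\delta}).
\]
Apart from its Cartan factor, the universal $R$-matrix is the canonical element
of the form, with the second copy of $H$ regarded as the negative half of
$U_q(\g)$. Thus $\mathbf T_M$ is the universal transfer matrix with auxiliary
space $M$, and the Cartan factor is absorbed in the twist $e^\lambda$.
Replacing $e^\lambda$ by $(-1)^{[\lambda]}e^\lambda$ turns traces into
supertraces.

\begin{Prop}
The map $[M]\mapsto\mathbf T_M$ is a ring homomorphism. Hence all transfer
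matrices commute and satisfy the relations of Theorems \ref{main}(iv) and
\ref{QQ}.
\end{Prop}
\begin{proof}
Traces are additive on exact sequences. Only the component of $\Delta x$ of
weight $(0,0)$ contributes to a trace on $M\ox M'$, and it acts without a
braiding factor. Hence
$\la\mathbf T_{M\ox M'},x\ra=\la\mathbf T_M\ox\mathbf T_{M'},\Delta x\ra
=\la\mathbf T_M\mathbf T_{M'},x\ra$.
\end{proof}

The Q-operators are the images of the $\sQ_i(b)$. They are power series in $b$,
because $L_{i,b}$ is the twist of $L_{i,1}$ by a grading automorphism that
multiplies $H_{k\delta}$ by $b^k$. Any representation of the negative half, by
a spin chain or by vertex operators, gives a formal solution of the relations.

\begin{Ex}
For $C^{(2)}(2)=\mathfrak{sl}(2|1)^{(2)}$ the only orbit consists of two
adjacent isotropic roots. With $(\alpha,\alpha)=2$ we get $u=-q^2=q_*^2$, where
$q_*=-iq$ is the parameter of \cite{IZ}, and $\sN=1$. Theorem \ref{char} gives
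the oscillator character $(1+\tau)/(1-\tau^2)=1/(1-\tau)$. The variable $b$ is
proportional to the square of the spectral parameter of \cite{IZ}. Passing to
supertraces replaces $\tau$ by $-\tau$. Then \eqref{wr}, \eqref{TQ} and
\eqref{fus} take the form of the super-Wronskian, Baxter and fusion relations
of that paper, including the sign $(-1)^s$.
\end{Ex}

\begin{Ex}
For $D(2,1;\alpha)^{(1)}$, choose $h$ so that all three simple roots are
isotropic. Then \eqref{ferm} reads, for $\{i,j,k\}=\{1,2,3\}$,
\[
\tQ_i(b)\sQ_i(b)=\sQ_j(q_{ij}^{-1}b)\sQ_k(q_{ik}^{-1}b)
+e^{-\alpha_i}\sQ_j(q_{ij}b)\sQ_k(q_{ik}b).
\]
\end{Ex}

\appendix
\section{Appendix}

\subsection{The functions $g_{ji}$}\label{A1}
Write $x_{i,k}=x^+_{i,k}$, and identify $X_i^+\ox X_j^+$ with
$\K[w_1^{d_i},w_2^{d_j}]$. For a polynomial $F$ in this ring, let $x_ix_j(F)$
be the corresponding product. For $i\ne j$, let $x_jx_i(F)$ be the product in
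the opposite order. Define $\partial y\in X_i^+\ox X_j^+$ by
$\la\partial y,x\ox x'\ra=\la y,xx'\ra$. Since $H^+H^0_+$ is orthogonal to
$H^+$, formula \eqref{rho} and the definition of $g_{ji}$ give
\begin{gather*}
\partial\,x_ix_j(F)=F,\qquad
\partial\,x_jx_i(F)=[\chi_{ij}g_{ji}(w_1/w_2)F]_+\qquad(i\ne j),\\
\partial\,x_ix_i(F)=F(w_1,w_2)+[\chi_ig_{ii}(w_1/w_2)F(w_2,w_1)]_+ .
\end{gather*}
Here $[\ ]_+$ discards negative powers of $w_2$. By Theorem \ref{loop}(b), a
linear relation among these products stays valid after multiplication by
$(w_1w_2)^{d_{ij}}$. So the truncation may be dropped when $\partial$ is
applied to a relation.

\emph{The case $i\ne j$.} If $i\not\sim j$, then $x_{i,0}x_{j,0}$ and
$x_{j,0}x_{i,0}$ span one line, so $g_{ji}=1$.

Let $i\sim j$ and $d=d_{ij}$. In degree $\beta_i+\beta_j+d\delta$ there are
four products, and $H^+$ has dimension three. The only classical relation among
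them is $[E^+_{i,d/d_i},E^+_{j,0}]=[E^+_{i,0},E^+_{j,d/d_j}]$. So there is a
relation
\[
x_ix_j(P)=(-1)^{[\alpha_i][\alpha_j]}x_jx_i(P'),
\]
where $P,P'$ are linear forms in $w_1^d,w_2^d$ congruent to $w_1^d-w_2^d$
modulo $\hbar$. Applying $\partial$, and its version with $i,j$ interchanged,
gives
\[
P=q_{ij}g_{ji}(w_1/w_2)P',\qquad P'=q_{ij}g_{ij}(w_2/w_1)P.
\]
Since $g_{ij}(0)=g_{ji}(0)=1$, it follows that
\[
g_{ji}(x)=\frac{1-q_{ij}^{-1}\kappa_{ji}x^d}{1-q_{ij}\kappa_{ji}x^d},
\qquad\kappa_{ji}\in1+\hbar R,\qquad\kappa_{ij}\kappa_{ji}=1.
\]
Multiplying $x^\pm_{i,k}$, $\phi_{i,k}$ and $p_{i,k}$ by $\lambda_i^{kd_i}$,
with $\lambda_i\in1+\hbar R$, multiplies $\kappa_{ji}$ by
$(\lambda_j/\lambda_i)^d$. If $I$ is a tree, we can thus make all
$\kappa_{ji}=1$. Otherwise $r=1$, and we must show that the product of the
$\kappa_{ji}$ around a cycle is $1$.

For primitive $a$ of degree $kd_i\delta$, formula \eqref{rho} gives
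\begin{equation}\label{adj}
\la[a,x_{i,l}],x_{i,l+k}\ra=\la a,\phi_{i,k}\ra\la x_{i,l},x_{i,l}\ra.
\end{equation}
Taking $a=p_{i,1}$, we get
$\la x_{i,k},x_{i,k}\ra=\nu_i^{kd_i}\la x_{i,0},x_{i,0}\ra$ for some
$\nu_i\in\K^\times$. Now take for $a$ the coefficients of $\log\phi_j(z)$.
Primitive elements are orthogonal to $(H^0_+)^2$, so
\[
\log g_{ji}(\nu_ix)=\la\log\phi_j(x),\log\phi_i(1)\ra .
\]
The right side is symmetric in $i$ and $j$. Hence
$\kappa_{ij}^2=(\nu_i/\nu_j)^d$. The product around a cycle has square $1$ and
lies in $1+\hbar R$, so it equals $1$.

\emph{The case $i=j$.} Drop the index $i$, and let $t\in\{0,1,2\}$ be the type.
By the PBW theorem, $H^+$ has dimension $t$ in degree $2\beta+td\delta$, while
there are $t+1$ products. So there is a relation $P$ of degree $t$ in
$w_1^d,w_2^d$, and
\[
\chi\,g(x)=-P(x,1)/P(1,x).
\]
Together with $g(0)=1$, this gives the stated formulas for $t=0,1$. For $t=2$
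we have $\chi\ne-1$, and it gives
\begin{equation}\label{g2}
g(x)=\frac{1-c\chi^{-1}x-\chi^{-1}x^2}{1+cx-\chi x^2},\qquad
g_1:=g'(0)=-c(1+\chi^{-1}),
\end{equation}
for some constant $c$. It remains to find $g_1$.

The products $x_0x_1$ and $x_1x_0$ form a basis of $H^+$ in degree
$2\beta+\delta$, and
\[
\partial(x_1x_0-\chi x_0x_1)=(1+\chi g_1-\chi^2)\,x_1\ox x_0 .
\]
Nondegeneracy of the form on $H^+$ therefore gives $g_1\ne\chi-\chi^{-1}$.

Suppose first that the root $2\beta-\delta$ is negative. Then $H^+$ has
dimension two in degree $3\beta+\delta$. So there is a nontrivial relation
\[
k_1x_1x_0x_0+k_2x_0x_1x_0+k_3x_0x_0x_1=0.
\]
Apply $\Delta$, keep the terms with right factor of weight $\alpha$, and reduce
the left factor modulo $H^+H^0_+$ using $\phi_1x_0=x_0\phi_1+g_1x_1$. The
coefficients of $x_0^2\ox x_1$, $x_1x_0\ox x_0$ and $x_0x_1\ox x_0$ give
\begin{gather*}
\chi^2k_1+\chi k_2+k_3=0,\qquad(1+\chi+\chi^2g_1)k_1+\chi^2k_2=0,\\
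\chi^2g_1k_1+(1+\chi g_1)k_2+(\chi+\chi^2)k_3=0.
\end{gather*}
The determinant of this system is a nonzero multiple of
\[
(g_1-\chi+\chi^{-1})(g_1-\chi^2-\chi+\chi^{-1}+\chi^{-2}).
\]
So the second factor vanishes. Thus $c=\chi^{-1}-\chi^2$, and \eqref{g2} is the
stated formula.

If $2\beta-\delta$ is positive, then $2(\delta-\beta)-\delta$ is negative, and
we work in $H^-$ instead. In the component of $\Delta[\pi,x^-_l]$ of weight
$(-\alpha,0)$, the term analogous to the last one in \eqref{key} is
$-x^-_1\ox\{x^+_0,x^-_l\}$. By induction, the component of $\Delta x_l^-$ of
that weight is $\sum_{n=1}^lx^-_n\ox\phi_{l-n}$. Also
$x^-(f)\phi(z)=\phi(z)x^-(g(zw)f)$. These are the formulas used above, with
products and tensor factors reversed and with $x^-_{k+1}$ in place of $x_k$. So
the same computation applies. This completes the proof of Theorem \ref{loop}.
\qed

\subsection{Proof of Theorem \ref{char}}\label{A2}
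The character of $L=L_{i,b}$ does not depend on $b$, since these modules are
twists of one another.

\emph{Upper bound.} By the hypothesis and Nakayama's lemma, $H^+=S^+$. Define
$h'$ by $h'(\delta)=1$ and $h'(\beta_j)=\mu(\alpha_j)+\epsilon$, with
$\epsilon>0$ small. The roots of $\n$ with $h'<0$ are the roots
$-\sum n_j\beta_j+k\delta$ with $1\le k\le\mu(\sum n_j\alpha_j)$. Each orbit
$\beta$ contributes $\mu(\beta)/d_\beta$ of them.

The algebra $H(h')$ contains $H^\ge$. By \eqref{cop} it also contains the
$x^-_{j,l}$ with $l>\delta_{ij}$. By Lemma \ref{slope} and the PBW theorem,
$(H(h')v)_{-\alpha_j}$ is spanned by these $x^-_{j,l}v$, which vanish in $L$.
Hence the sum of the components of $H(h')v$ of nonzero weight is stable under
all $x^+_{j,k}$, and so under $H^+$. It is zero by \eqref{zero}. Therefore $L$
is spanned by the ordered monomials in lifts of the root vectors with $h'<0$,
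applied to $v$. This is the upper bound.

\emph{Lower bound.} We use the other classical limit. Let $H'$ be the
$R$-lattice dual to $H_R$. It is a subalgebra, and $H'/\hbar H'=U(\n)^*$ is the
algebra of functions on the pro-unipotent supergroup $G=G_+G_0G_-$ of
$\n=\n_+\oplus\fa\oplus\n_-$. It is supercommutative. Supercommutators divided
by $\hbar$ give it a Poisson bracket $\{\,,\}_{\rm P}$.

By the description of orthogonal complements in Lemma \ref{slope}, the
intersections of $H'$ with $H^+$, $H^0$, $H^-$ reduce to the functions of the
factors $G_+$, $G_0$, $G_-$. In particular $H'$ inherits the triangular
decomposition.

By \eqref{adj}, iterated, the coefficients of $\phi_j(z/\nu_j)$ lie in $H'$.
They reduce to the coefficients of the series by which $G_0$ acts on the
$E^+_{j,k}$. By (L1) they generate $H^0\cap H'$. Take $b=\nu_i$. Then
$\Psi_{i,b}$ maps $H^0\cap H'$ to $R$. It reduces to evaluation at the point
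$T\in G_0$ that acts on the $E^+_{j,k}$ by $1-\delta_{ij}t^{d_i}$, where $t$ is
the loop variable. On the root spaces belonging to an orbit $\beta$, the point
$T$ acts by a polynomial $P_\beta\in\C[t^{d_\beta}]$ of degree $\mu(\beta)$.

Consider the lattice $(H^-\cap H')v$ in $H\ox_{H^\ge}\K v$. It is stable under
$H'$, and it reduces to the functions on $G_-$. For $\xi\in H^+_+\cap H'$, the
operator $\hbar^{-1}\xi$ preserves this lattice. It reduces to the
superderivation $D_\xi\eta=\{\xi,\eta\}_{\rm P}|_{TG_-}$. We compute the
constant terms $\{\xi,\eta\}_{\rm P}(T)$.

The Borel subalgebra quantizes the standard cobracket, which is the coboundary
of the classical $r$-matrix $\mathsf r$; it suffices to check this on the
generators. Up to Cartan terms, $\mathsf r$ is the sum of the tensors
$E_\gamma\ox F_\gamma$ of dual root vectors over $\gamma>0$. The Poisson tensor
at $T$ is therefore a nonzero multiple of
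$(\mathsf r-\Ad_T\mathsf r)(T\ox T)$. So the pairing
$\{\xi,\eta\}_{\rm P}(T)$ is given by the component in $\n_+\ox\n_-$ of
$(1\ox\Ad_T^{-1})(\mathsf r-\Ad_T\mathsf r)$. Its block for the orbit $\beta$
is a monomial in $t_1,t_2$ times
\[
\frac{P_\beta(t_1)-P_\beta(t_2)}{t_1^{d_\beta}-t_2^{d_\beta}} .
\]
The coefficient matrix of this polynomial is antitriangular with nonzero
antidiagonal. Its rank is $\mu(\beta)/d_\beta$.

We can thus choose elements $\xi_k\in H^+\cap H'$ and $\eta_k\in H^-\cap H'$
with $\{\xi_k,\eta_l\}_{\rm P}(T)=\delta_{kl}$. For each orbit $\beta$ there are
$\mu(\beta)/d_\beta$ such pairs, of weights $\pm\beta$. Apply an ordered
monomial in the $D_{\xi_k}$ to an ordered monomial in the $\eta_l$, with odd
factors occurring at most once. The constant term is zero if the first monomial
is shorter. For equal lengths it is nonzero exactly when the two monomials
match. So the matrix of constant terms is invertible in each weight. Hence the
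monomials in the $\eta_l$, applied to $v$, remain linearly independent in $L$.
This is the lower bound, and its proof did not use the hypothesis on $\n_+$.
\qed

\end{document}
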